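\documentclass[a4paper,twoside]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{}{\textbf.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\card}{card}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathbf B}
\newcommand{\DD}{\mathscr D}
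\newcommand{\LL}{\mathscr L^n}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\ud}{\,\mathrm d}

\title{Pointwise differentiability of distributions\\ under one-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Denjoy-Young-Saks type theorem for distributions on $\R^n$: almost everywhere, a bound from below on the rescaled derivatives of order $k$ implies pointwise differentiability of order $k$. The bound is needed only along a geometric sequence of radii and only for nonnegative test functions, or for a nonmeagre set of test functions. These may also be required to be invariant under a finite group. The derivatives may be replaced by any elliptic system. Examples show that the condition on the radii and ellipticity are necessary, and that no countable set of test functions suffices. Moreover, we determine all Sobolev norms of nonpositive integer order in which the Rademacher-Stepanov theorem holds, settling the endpoint left open by Liu.
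\end{abstract}

\paragraph{MSC-classes 2020} 46F10 (Primary); 26B05, 35J48, 42B25 (Secondary).

\section{Introduction}

The pointwise differentiability theory of Calderón and Zygmund \cite{CZ} was carried over to distributions by Menne \cite{Men21}, with the point values of Łojasiewicz \cite{Loj} as its zeroth order. Its central result is a theorem of Rademacher-Stepanov type, which turns boundedness of the rescalings into convergence almost everywhere. Zieleźny \cite{Zie} had obtained the case of order zero on the real line, and Liu \cite{Liu} has since treated Sobolev norms of negative order.

All these results assume a bound \emph{from both sides}, for \emph{all} test functions, at \emph{all} small radii. Classical theorems suggest that much less should do. One-sided bounds suffice in the Denjoy-Young-Saks theorem (see \cite[Chapter IX]{Saks}) and in Carleson's local Fatou theorem \cite{Car}. Symmetric differences suffice in theorems of Khintchine \cite{Khi} and of Marcinkiewicz and Zygmund \cite{MZ}. We obtain both improvements simultaneously, for arbitrary distributions in every dimension.

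\emph{In the whole paper, $k \geq 0$ and $n \geq 1$ are integers, $Y$ is a Banach space, $T \in \DD'(\R^n,Y)$, $G$ is a finite subgroup of $\mathbf O(n)$, and $r_0 > r_1 > \cdots$ is a sequence tending to zero with $\inf_m r_{m+1}/r_m > 0$.} The case $Y = \R$, $G = \{1\}$, $r_m = 2^{-m}$ already contains the main difficulty.

\subsection{Differentiability theory and one-sided bounds}

We write
\[
\phi_{a,r}(x) = r^{-n}\phi(r^{-1}(x-a)), \qquad T^{a,r}(\phi) = T(\phi_{a,r}).
\]
Following \cite{Men21}, $T$ is \emph{pointwise differentiable of order $k$ at $a$} if there is a polynomial function $P : \R^n \to Y^*$ of degree at most $k$ such that, for each test function $\phi$, the numbers $r^{-k}(T-P)^{a,r}(\phi)$ tend to zero as $r \to 0+$. It is \emph{pointwise differentiable of order $(k-1,1)$ at $a$} if these numbers stay bounded for some $P$ of degree less than $k$. For $k=0$, where $P=0$, the latter property is called being \emph{bounded at $a$}. We shall use two results of \cite{Men21}, Theorems C and E there.

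\begin{itemize}
\item[(M1)] If $Y$ is separable, then $T$ is pointwise differentiable of order $k$ at $\LL$ almost all points at which it is so of order $(k-1,1)$.
\item[(M2)] If all partial derivatives of $T$ of order $k$ are pointwise differentiable of order $0$ at $a$, then $T$ is pointwise differentiable of order $k$ at $a$.
\end{itemize}

Let $\DD_K^G(\R^n,Y)$ be the Fréchet space of $G$ invariant test functions supported in $K$. Our hypothesis is the following.

\begin{citing}[\textbf{Definition}]
\upshape The distribution $T$ is \emph{semibounded at $a$} if there exist $\phi \in \DD(\R^n,Y)$ and a $G$ invariant closed ball $K$ such that the set of $\psi \in \DD^G_K(\R^n,Y)$ with
\[
\liminf_{m \to \infty} T^{a,r_m}(\phi+\psi) > -\infty
\]
is nonmeagre in $\DD^G_K(\R^n,Y)$.
\end{citing}

Both $\phi$ and $K$ may depend on $a$. If $Y=\R$, it is sufficient that
\[
\liminf_{m\to\infty} T^{a,r_m}(\theta) > -\infty \quad \text{for all nonnegative $G$ invariant $\theta \in \DD(\R^n,\R)$},
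\]
as one sees by taking $\phi = 1$ on $K$ and $|\psi|<1$. For $G=\{1\}$, one may further confine $\theta$ to any nonempty open set, which need not contain the origin. We denote by $\nabla^k T$ the distribution whose components are the partial derivatives of $T$ of order $k$.

\begin{citing}[\textbf{Theorem A} \textup{(see \ref{cor:main})}]
Suppose $Y$ is separable and $A$ is the set of points at which $\nabla^k T$ is semibounded.

Then, $T$ is pointwise differentiable of order $k$ at $\LL$ almost all $a \in A$.
\end{citing}

This contains (M1), because order $(k-1,1)$ at $a$ makes $\nabla^k T$ bounded at $a$. A lower bound holding uniformly on an open set for nonnegative test functions would make $T$ a measure there; see Vindas and Estrada \cite{VE} for finer criteria of this kind. No such reduction is available for a general set $A$. Positive and symmetric test functions have been studied at a single point, assuming that the limits exist, by Estrada and Kellinsky-Gonzalez \cite{EK}. At a single point, the conclusion of Theorem A fails: consider the Dirac measure.

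Theorem A leads to an alternative that holds for every distribution.

\begin{citing}[\textbf{Theorem B} \textup{(see \ref{cor:alternative})}]
Suppose $Y$ is separable.

Then, $\LL$ almost all $a$ satisfy exactly one of the following statements.
\begin{enumerate}
\item The distribution $T$ is pointwise differentiable of order $k$ at $a$.
\item For each closed ball $K$, a comeagre set of those $\phi \in \DD_K(\R^n,Y)$ whose moments of degree less than $k$ vanish satisfies
\[
\liminf_{m\to\infty} r_m^{-k}T^{a,r_m}(\phi) = -\infty, \qquad \limsup_{m\to\infty} r_m^{-k}T^{a,r_m}(\phi) = \infty.
\]
\end{enumerate}
\end{citing}

In finite dimensions, it is not necessary to control all derivatives. A linear differential operator with matrix coefficients is termed \emph{elliptic} if its principal symbol is injective at every nonzero covector.

\begin{citing}[\textbf{Theorem C} \textup{(see \ref{thm:elliptic})}]
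Suppose $\dim Y<\infty$, $L$ is an elliptic operator of order $k$ with smooth coefficients, and $A$ is the set of points at which $LT$ is semibounded.

Then, $T$ is pointwise differentiable of order $k$ at $\LL$ almost all $a \in A$.
\end{citing}

For instance, a real valued $T$ is twice pointwise differentiable at almost every $a$ at which $(\Lap T)^{a,2^{-m}}(\theta)$ is bounded below for each even $\theta \geq 0$. The models for Theorem C are \cite{CZ}, for strong solutions, and the results of Alberti, Bianchini, and Crippa \cite{ABC} and Raiţă \cite{Rai} for the case that $LT$ is a measure. For $1<p<\infty$, it yields an affirmative answer to the second question at the end of the introduction of \cite{Liu}, see \ref{cor:liu}.

Next, let $\nu_{i,p}(\phi)$ be the $L^p$ norm of $\Der^i\phi$. The prefix ``$\nu_{i,p}$'' before ``pointwise differentiable'' means that the defining condition holds uniformly for $\phi \in \DD_{\B(0,1)}(\R^n,Y)$ with $\nu_{i,p}(\phi) \leq 1$.

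\begin{citing}[\textbf{Theorem D} \textup{(see \ref{thm:norms})}]
Suppose $\dim Y<\infty$, $i$ is a nonnegative integer, $1 \leq p \leq \infty$, $(i,k,p) \neq (0,0,1)$, and $A$ is the set of points at which $T$ is $\nu_{i,p}$ pointwise differentiable of order $(k-1,1)$.

Then, $T$ is $\nu_{i,p}$ pointwise differentiable of order $k$ at $\LL$ almost all $a \in A$.
\end{citing}

The excluded triple is a true exception. The case $p=\infty$ is in \cite{Men21}. The case $1<p<\infty$ was proven in \cite{Liu} by elliptic estimates, following \cite{Men13} for $i=1$, $k=0$. The case $p=1$ is stated as unsolved in \cite{Liu}. Our argument is elementary and treats all $p$ at once.

Finally, we turn to the sharpness of Theorem A.

\begin{citing}[\textbf{Theorem E} \textup{(see \ref{thm:sharp})}]
Suppose $\Sigma$ is a countable union of bounded subsets of $\DD(\R^n,\R)$, and $s_l$ decreases to zero with $\inf_l s_{l+1}/s_l=0$.

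Then, there exists $T \in \DD'(\R^n,\R)$ that is bounded at no point although, for $\LL$ almost all $a$, finite limits
\[
\lim_{r\to0+}T^{a,r}(\phi) \quad \text{for $\phi\in\Sigma$}, \qquad \lim_{l\to\infty}T^{a,s_l}(\phi) \quad \text{for $\phi\in\DD(\R^n,\R)$}
\]
exist.
\end{citing}

Thus our condition on the radii is necessary and sufficient, and ``nonmeagre'' cannot be replaced by ``dense''. Ellipticity and separability cannot be omitted either (see \ref{ex:elliptic} and \ref{ex:separable}). Nor can the lower bound be placed on $T$ minus its jet instead of on $\nabla^k T$ (see \ref{ex:jet}).

\subsection{Concept of the proofs and an absorption theorem}

Let $N(x,r)$ be the size of $T^{x,r}$ in a fixed dual norm. Baire's theorem converts semiboundedness into a bound for $T^{a,r}$ on invariant test functions in terms of its \emph{signed} value at one test function. An identity in the convolution algebra of $\R^n$ removes the invariance. Near a set of density points, this gives
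\[
N(x,r) \leq T^{x,r}(\theta) + M + \epsilon N(x,\sigma r)
\]
with small $\epsilon$. We integrate this inequality over a Lipschitz graph of very small slope in the $(x,r)$ half space. The signed terms then add up to the value of $T$ at a nearly constant function, and all errors can be absorbed on the left (see \ref{thm:absorption}). The resulting $L^1$ bound for $N$ on the graph yields boundedness almost everywhere by the maximal theorem. Theorem C follows since pseudodifferential operators of order zero preserve boundedness almost everywhere (see \ref{lemma:pseudo}).

\subsection{Possible future developments}

One hypothesis remains whose necessity we cannot decide, namely the finiteness of $G$. The strongest conceivable statement is Theorem A for $G=\mathbf O(n)$, that is, for radial test functions. We prove this only for $n=1$, where $\mathbf O(n)$ is finite. For $n \geq 2$ we have neither a proof nor a counterexample. Finiteness enters solely through \ref{lemma:symmetry}.

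\subsection{Notation}

We largely follow \cite{Fed} and \cite{Men21}. In particular, $\B(a,r)$ is a closed ball, $\boldsymbol\alpha(n) = \LL\,\B(0,1)$, $\dirac_x$ is the Dirac measure at $x$, $\mathscr E(\R^n,Y)$ is the space of smooth functions, and $\DD'(\R^n,Y)$ consists of the continuous linear maps of $\DD(\R^n,Y)$ into $\R$. Integrals refer to Lebesgue measure. We put $\|\phi\|_j = \sup\{\|\Der^l\phi(x)\| : x\in\R^n,\ l \leq j\}$ and
\[
N_j(a,r) = \sup\{T^{a,r}(\phi) : \phi\in\DD_{\B(0,1)}(\R^n,Y),\ \|\phi\|_j\leq1\}.
\]
The function $N_j$ is lower semicontinuous. The letter $C$ denotes finite constants that may change between occurrences.

\section{Basic estimates}

After recording elementary facts in \ref{mini:facts}, we construct a partition of unity with slowly varying scale in \ref{mini:weights}--\ref{lemma:partition}. We then recover arbitrary test functions from invariant ones in \ref{mini:fundamental}--\ref{remark:symmetry}.

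\begin{miniremark}\label{mini:facts}
If $\tau\geq1$ and $\spt\psi_{b,r}\subset\B(x,\tau r)$, then rescaling gives
\begin{equation}\label{eq:scale}
|T^{b,r}(\psi)| \leq \tau^{n+j}\|\psi\|_j\,N_j(x,\tau r).
\end{equation}
If $\spt T$ is compact, then $T$ acts on $\mathscr E(\R^n,Y)$ and, for all large $j$, satisfies $|T(f)|\leq C\|f\|_j$; we then say that $T$ has \emph{order at most $j$}. By \eqref{eq:scale} and the Banach-Steinhaus theorem, such $T$ is bounded at $a$ if and only if $\sup_{r>0}N_j(a,r)<\infty$ for some $j$. All our pointwise notions are local, so that cutting off reduces questions about them to compactly supported distributions.

Passing to a subsequence of the radii preserves semiboundedness. Hence we assume from now on that, for some $0<\lambda\leq1/2$,
\[
\lambda r_m \leq r_{m+1} \leq r_m/2 \quad\text{for all $m$}.
\]
\end{miniremark}

\begin{miniremark}\label{mini:weights}
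Suppose $A$ is a nonempty compact subset of $\R^n$, $\delta>0$, and $j$ and $\ell$ are positive integers. Let
\[
h(x) = \min\{r_0,\max\{r_\ell,\delta\dist(x,A)\}\}.
\]
Let $w_m$ be the function on $(0,r_0]$ that is affine on each $[r_{l+1},r_l]$, equals $1$ at $r_m$, and vanishes at all other $r_l$. The functions $\omega_m=w_m\circ h$ are nonnegative, vanish for $m>\ell$, and satisfy
\[
\textstyle\sum_m\omega_m=1,\qquad \Lip h\leq\delta,\qquad \Lip\omega_m\leq2\delta/r_m.
\]
If $\omega_m(x)\neq0$, then $\lambda r_m\leq h(x)\leq r_m/\lambda$ and, in case $m\geq1$, also $\dist(x,A)\leq r_m/(\lambda\delta)$. Consequently, if $\delta\sigma\leq\lambda/2$ and $\omega_m$ does not vanish identically on $\B(z,\sigma r_m)$, then
\begin{equation}\label{eq:overlap}
\lambda r_m/2\leq h(z)\leq 2r_m/\lambda.
\end{equation}
For given $z$, the number of $m$ satisfying \eqref{eq:overlap} is bounded in terms of $\lambda$.

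For smooth $f$ and test functions $\theta$, we define
\[
[f](z)=\max_{0\leq l\leq j}h(z)^l\|\Der^lf(z)\|,\qquad V\theta(z)=\sum_m\int\omega_m(x)\,\theta_{x,r_m}(z)\ud x.
\]
We fix $\chi\in\DD_{\B(0,1)}(\R^n,\R)$ with $\int\chi=1$, depending only on $n$.
\end{miniremark}

\begin{lemma}\label{lemma:partition}
There exist $0<\delta_0\leq\lambda/2$ and $1\leq\Gamma<\infty$, determined by $j$, $n$, and $\lambda$, with the following property. Suppose $\delta\leq\delta_0$ in \ref{mini:weights}, $T$ has compact support and order at most $j$, $N=N_j$, and $g=\sum_m\omega_mN(\cdot,r_m)$.

Then, the following four statements hold.
\begin{enumerate}
\item If $\sigma\geq1$, $\delta\sigma\leq\lambda/2$, and $\spt\theta\subset\B(0,\sigma)$, then $[V\theta-\int\theta]\leq\Gamma\delta\sigma^{n+1}\|\theta\|_j$.
\item We have $V\chi\geq1/2$. For $f\in\mathscr E(\R^n,Y)$, the functions $\zeta_{x,m}=\chi_{x,r_m}/V\chi$ satisfy
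\begin{gather*}
T(f)=\sum_m\int\omega_m(x)T(\zeta_{x,m}f)\ud x,\\
|T(\zeta_{x,m}f)|\leq\Gamma N(x,r_m)\sup_{\B(x,r_m)}[f]\quad\text{if $\omega_m(x)\neq0$}.
\end{gather*}
\item If $a\in\R^n$ and $r\geq h(a)/\lambda$, then $N(a,r)\leq\Gamma r^{-n}\int_{\B(a,4r)}g$.
\item If $\sigma\geq\lambda^{-2}$ and $8\delta\sigma\leq\lambda$, then $\sum_m\int\omega_m(a)N(a,\sigma r_m)\ud a\leq\Gamma\int g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_m\omega_m(z)=1$ and derivatives of $\theta$ have integral zero,
\[
\Der^l\big(V\theta-{\textstyle\int}\theta\big)(z)=\sum_m\int(\omega_m(x)-\omega_m(z))\,\Der^l(\theta_{x,r_m})(z)\ud x
\]
for $0\leq l\leq j$. The $m$-th term has norm at most $2\boldsymbol\alpha(n)\delta\sigma^{n+1}\|\theta\|_jr_m^{-l}$ and vanishes unless \eqref{eq:overlap} holds. This proves (1).

Applying the same estimate to $\chi$, we choose $\delta_0$ so that $[V\chi-1]\leq1/2$. Then $[1/V\chi]\leq C$. The equation in (2) follows from $\sum_m\int\omega_m(x)\zeta_{x,m}\ud x=1$, because $T$ commutes with the integrals. If $\omega_m(x)\neq0$, then \eqref{eq:overlap} holds for all $z\in\B(x,r_m)$. So the Leibniz formula gives $\zeta_{x,m}f=\psi_{x,r_m}$ with $\spt\psi\subset\B(0,1)$ and $\|\psi\|_j\leq C\sup_{\B(x,r_m)}[f]$. This proves (2).

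For (3), we apply (2) to $f=\phi_{a,r}$, where $\spt\phi\subset\B(0,1)$ and $\|\phi\|_j\leq1$. On $\B(a,r)$ we have $h\leq3\lambda r/2\leq r$, hence $[f]\leq r^{-n}$. If $\omega_m(x)\neq0$ and $\B(x,r_m)$ meets $\B(a,r)$, then \eqref{eq:overlap} gives $r_m\leq3r$, hence $x\in\B(a,4r)$.

In (4), $\omega_m(a)\neq0$ implies $\sigma r_m\geq h(a)/\lambda$. By (3) and Fubini's theorem, the sum is at most
\[
C\int g(x)\sum_m(\sigma r_m)^{-n}\int_{\B(x,4\sigma r_m)}\omega_m(a)\ud a\ud x.
\]
Each term of the inner sum is at most $4^n\boldsymbol\alpha(n)$, and the number of nonzero terms is bounded by \eqref{eq:overlap}.
\end{proof}

\begin{miniremark}\label{mini:fundamental}
For even $j\geq2$, the operator $\Lap^{j/2}$ has a fundamental solution of the form $|x|^{j-n}(c_1+c_2\log|x|)$. Multiplying it by a radial cut-off function, we obtain radial functions $\Theta$ and $\Psi$, supported in any prescribed ball about $0$, such that
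\[
\dirac_0=\Lap^{j/2}\Theta+\Psi.
\]
Here $\Psi$ is smooth and $\Theta$ is integrable. If $j>n+i$, then $\Theta$ is of class $C^i$.
\end{miniremark}

\begin{lemma}\label{lemma:symmetry}
Suppose $i\geq0$ is an integer, $j>n+i$ is even, $0<\rho\leq1$, $K=\B(c,\rho)$ is $G$ invariant, $\Lambda=2+|c|$, and
\[
u(b,r)=\sup\{T^{b,r}(\psi):\psi\in\DD_K^G(\R^n,Y),\ \|\psi\|_i\leq1\}.
\]

Then, there exist $\eta>0$ and $\Gamma<\infty$, determined by $G$, $i$, $j$, $n$, and $\rho$, such that
\[
N_j(x,r)\leq\Gamma r^{-n}\int_{F\cap\B(x,\Lambda r)}u(b,r)\ud b
\]
whenever $F$ is a Borel set with $\LL(\B(x,\Lambda r)\setminus F)\leq\eta r^n$.
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=1$. Let $q=\card G$, $s=\rho/(2q)$, and $\eta=\boldsymbol\alpha(n)s^n/(2q)$. For $v\in\B(0,s)$, the convolution product of the measures $\dirac_0-\dirac_{v-\gamma v}$ over $\gamma\in G$ is zero, as the factor with $\gamma=1$ vanishes. Expanding it, we find
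\[
\dirac_0=\sum_{l=1}^q\dirac_{lv}*\mu_{l,v},\qquad \mu_{l,v}=(-1)^{l+1}\sum_{H\subset G,\ \card H=l}\dirac_{-\sum_{\gamma\in H}\gamma v}.
\]
Each $\mu_{l,v}$ is $G$ invariant, is supported in $\B(0,\rho/2)$, and has total variation at most $2^q$.

Suppose $z\in\B(0,1)$ and $\zeta\in\DD^G_{\B(0,\rho/2)}(\R^n,Y)$ with $\|\zeta\|_i\leq1$. As $G$ fixes $c$, we have $\dirac_c*\mu_{l,v}*\zeta\in\DD_K^G(\R^n,Y)$, whence
\[
T^{z,1}(\zeta)=\sum_{l=1}^qT^{z+lv-c,1}(\dirac_c*\mu_{l,v}*\zeta)\leq2^q\sum_{l=1}^qu(z+lv-c,1).
\]
The points $z+lv-c$ lie in $\B(0,\Lambda)$. They all belong to $F$ unless $v$ is in a set of measure at most $q\eta$, which is half the measure of $\B(0,s)$. Averaging over the remaining $v$ yields
\begin{equation}\label{eq:invariant}
|T^{z,1}(\zeta)|\leq C\int_{F\cap\B(0,\Lambda)}u(b,1)\ud b.
\end{equation}

Now take $\Theta$ and $\Psi$ from \ref{mini:fundamental} and a nonnegative radial mollifier $\Phi$, all supported in $\B(0,\rho/4)$. For $\phi\in\DD_{\B(0,1)}(\R^n,Y)$, we have
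\[
T(\Phi*\phi)=\int_{\B(0,1)}T^{z,1}\big((\Phi*\Theta)\Lap^{j/2}\phi(z)+(\Phi*\Psi)\phi(z)\big)\ud z.
\]
For each $z$, the test function on the right is radial and supported in $\B(0,\rho/2)$, and its norm $\|\cdot\|_i$ is at most $C\|\phi\|_j$, independently of $\Phi$. We apply \eqref{eq:invariant} and let $\Phi$ tend to $\dirac_0$.
\end{proof}

\begin{remark}\label{remark:symmetry}
For $G=\{1,-1\}$, averaging over centres in $F$ is the desymmetrisation of Marcinkiewicz and Zygmund \cite{MZ} and Stein and Zygmund \cite{SZ}. The vanishing product is the standard device by which a ring is shown to be integral over its invariants under a finite group.
\end{remark}

\section{One-sided bounds}

This section contains the absorption theorem in \ref{thm:absorption} and its application to semibounded distributions in \ref{thm:bounded}. Theorems A and B follow in \ref{cor:main} and \ref{cor:alternative}.

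\begin{theorem}\label{thm:absorption}
For each positive integer $j$, there exists $\epsilon>0$, determined by $j$, $n$, and $\lambda$, with the following property. Suppose $T$ has compact support and order at most $j$, $N=N_j$, $A$ is compact, $\sigma\geq\lambda^{-2}$, $\theta\in\DD_{\B(0,\sigma)}(\R^n,Y)$, and $0\leq M<\infty$. Suppose also that, for each $R<\infty$, all but finitely many $m$ satisfy
\begin{equation}\label{eq:harnack}
N(x,r_m)\leq T^{x,r_m}(\theta)+M+\epsilon N(x,\sigma r_m)\quad\text{whenever $\dist(x,A)\leq Rr_m$}.
\end{equation}

Then, $\sup_{r>0}N(a,r)<\infty$ for $\LL$ almost all $a\in A$.
\end{theorem}

\begin{proof}
With $\delta_0$ and $\Gamma$ from \ref{lemma:partition}, let $\epsilon=1/(4\Gamma)$ and choose $0<\delta\leq\delta_0$ with
\[
8\delta\sigma\leq\lambda,\qquad\Gamma^2\delta\sigma^{n+1}\|\theta\|_j\leq1/4.
\]
We use the hypothesis with $R=1/(\lambda\delta)$. For each single $m$, both $N(x,r_m)$ and $T^{x,r_m}(\theta)$ are bounded in $x$. After enlarging $M$, the inequality in \eqref{eq:harnack} therefore holds for all $x$ if $m=0$ or $m$ is one of the finitely many exceptions. By \ref{mini:weights}, it then holds whenever $\omega_m(x)\neq0$, for every choice of $\ell$. Outside $B=\{x:\dist(x,\spt T)\leq\sigma r_0\}$ it holds with $M=0$, as all other terms vanish.

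Fix $\ell$, let $g$ be as in \ref{lemma:partition}, and note that $I=\int g$ is finite. We multiply the inequality by $\omega_m(x)$, integrate, and sum over $m$. By \ref{lemma:partition}\,(4),
\[
I\leq T(V\theta)+M\LL(B)+I/4.
\]
Let $y$ be the constant function with value $\int\theta$. From \ref{lemma:partition}\,(1)\,(2), we get
\[
|T(V\theta-y)|\leq\Gamma I\sup[V\theta-y]\leq I/4.
\]
Hence $I\leq2(T(y)+M\LL(B))$, and this bound does not depend on $\ell$.

Since $h=r_\ell$ on $A$, \ref{lemma:partition}\,(3) and the weak type estimate for the Hardy-Littlewood maximal function of $g$ give
\[
\LL\Big(A\cap\Big\{a:\sup_{r\geq r_\ell/\lambda}N(a,r)>t\Big\}\Big)\leq C/t\quad\text{for $t>0$},
\]
with $C$ independent of $\ell$ and $t$. These sets increase with $\ell$. We let first $\ell$ and then $t$ tend to infinity.
\end{proof}

\begin{remark}
Absorbing a small multiple of a grand maximal function is a technique of Fefferman and Stein \cite{FS}. The graph of $h$ plays the part of the boundary of the sawtooth regions in \cite{Car}.
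\end{remark}

\begin{theorem}\label{thm:bounded}
Suppose $Y$ is separable.

Then, $T$ is bounded at $\LL$ almost all points at which it is semibounded.
\end{theorem}

\begin{proof}
We may assume that $\spt T$ is compact. Suppose $T$ is semibounded at $a$, with $\phi$ and $K$ as in the definition. The sets
\[
\DD_K^G(\R^n,Y)\cap\{\psi:T^{a,r_m}(\phi+\psi)\geq-M\text{ for all $m$}\},\qquad M=1,2,\ldots,
\]
are closed and their union is nonmeagre. So one of them contains all $\psi_0-t\psi$ with $\psi\in\DD_K^G(\R^n,Y)$ and $\|\psi\|_i\leq1$, for some $\psi_0$, $i$, and $t>0$. We put $\phi_a=(\phi+\psi_0)/t$ and enlarge $M$. With $u$ as in \ref{lemma:symmetry}, this gives
\begin{equation}\label{eq:baire}
u(a,r_m)\leq T^{a,r_m}(\phi_a)+M\quad\text{for all $m$}.
\end{equation}
The inequality survives shrinking $K$. We may thus take $K=\B(c,\rho)$ with rational $\rho\leq1$ and $c$ in a fixed countable dense subset of the space of vectors fixed by $G$. We also pick an integer $\sigma\geq\lambda^{-2}$ with $\spt\phi_a\subset\B(0,\sigma)$. There are only countably many tuples $(i,c,\rho,\sigma,M)$, so it suffices to treat the set $E$ of points $a$ belonging to one of them.

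Choose an even $j>n+i$ such that $T$ has order at most $j$, and let $N=N_j$. Take $\Lambda$, $\eta$, and $\Gamma$ from \ref{lemma:symmetry} and $\epsilon$ from \ref{thm:absorption}. Put $\tau=\sigma+\Lambda$ and define $\epsilon'$ by
\[
\Gamma\tau^{n+j}\boldsymbol\alpha(n)\Lambda^n\epsilon'=\epsilon/2.
\]
As $Y$ is separable, $\DD_{\B(0,\sigma)}(\R^n,Y)$ has a countable $\|\cdot\|_j$ dense subset. Approximating $\phi_a$ by its members $\phi$, we see from \eqref{eq:scale} and \eqref{eq:baire} that $E$ is covered by the countably many Borel sets
\[
F=\{b:u(b,r_m)\leq T^{b,r_m}(\phi)+M+\epsilon'N(b,\sigma r_m)\text{ for all $m$}\}.
\]
We fix such $\phi$ and $F$, and choose $0<\eta'\leq\eta$ with $\Gamma\tau^{n+j}\|\phi\|_j\eta'\leq\epsilon/2$.

By the theorems of Lebesgue and Egoroff, $F$ is almost covered by countably many compact sets $A$ such that $r^{-n}\LL(\B(a,r)\setminus F)\to0$ as $r\to0+$, uniformly for $a\in A$. Fix one of them and let $R<\infty$. If $m$ is large, $r=r_m$, and $\dist(x,A)\leq Rr$, then $\LL(\B(x,\Lambda r)\setminus F)\leq\eta'r^n$. Hence \ref{lemma:symmetry} gives
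\[
N(x,r)\leq\Gamma r^{-n}\int_{F\cap\B(x,\Lambda r)}\big(T^{b,r}(\phi)+M+\epsilon'N(b,\sigma r)\big)\ud b.
\]
For $b\in\B(x,\Lambda r)$, \eqref{eq:scale} yields
\[
|T^{b,r}(\phi)|\leq\tau^{n+j}\|\phi\|_jN(x,\tau r),\qquad N(b,\sigma r)\leq\tau^{n+j}N(x,\tau r).
\]
Moreover, $\theta=\Gamma\int_{\B(0,\Lambda)}\phi_{b,1}\ud b$ belongs to $\DD_{\B(0,\tau)}(\R^n,Y)$ and satisfies
\[
T^{x,r}(\theta)=\Gamma r^{-n}\int_{\B(x,\Lambda r)}T^{b,r}(\phi)\ud b.
\]
Estimating the part of this integral outside $F$, and recalling the choice of $\epsilon'$ and $\eta'$, we conclude
\[
N(x,r)\leq T^{x,r}(\theta)+\Gamma\boldsymbol\alpha(n)\Lambda^nM+\epsilon N(x,\tau r).
\]
Now \ref{thm:absorption}, with $\tau$ in place of $\sigma$, shows that $T$ is bounded at almost all $a\in A$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose $Y$ is separable.

Then, $T$ is pointwise differentiable of order $k$ at $\LL$ almost all points at which $\nabla^kT$ is semibounded.
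\end{corollary}

\begin{proof}
We apply \ref{thm:bounded} to $\nabla^kT$, with $Y$ replaced by a finite power of $Y$. By the case of order zero of (M1), the partial derivatives of order $k$ are pointwise differentiable of order $0$ at almost all points in question. It remains to use (M2).
\end{proof}

\begin{corollary}\label{cor:alternative}
Suppose $Y$ is separable.

Then, the alternative of Theorem B holds at $\LL$ almost all $a$.
\end{corollary}

\begin{proof}
Let $W_K$ be the Fréchet space of all $\phi\in\DD_K(\R^n,Y)$ whose moments of degree less than $k$ vanish. Statement (1) implies that $r^{-k}T^{a,r}(\phi)$ converges for $\phi\in W_K$, and so excludes (2).

Suppose (2) fails at $a$. Replacing $\phi$ by $-\phi$ if necessary, we find $K$ such that $\liminf_mr_m^{-k}T^{a,r_m}(\phi)>-\infty$ for a nonmeagre set of $\phi\in W_K$. As at the start of the proof of \ref{thm:bounded}, this set contains a nonempty open subset $U$ of $W_K$. For families $\psi=(\psi_\xi)_{|\xi|=k}$ of test functions, put $J\psi=(-1)^k\sum_\xi\Der^\xi\psi_\xi$, so that
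\[
(\nabla^kT)^{a,r}(\psi)=r^{-k}T^{a,r}(J\psi).
\]
Every $\phi\in W_K$ has the form $J\psi$. Indeed, let $\beta_0,\ldots,\beta_{k-1}\in\DD(\R,\R)$ be dual to $1,t,\ldots,t^{k-1}$; then $\beta_l$ is the $l$-th derivative of a test function. Integrating one variable at a time shows that $\phi$ differs by an element of the image of $J$ from
\[
\sum_{o\in\{0,\ldots,k-1\}^n}\beta_{o_1}\otimes\cdots\otimes\beta_{o_n}\int x^o\phi(x)\ud x,
\]
and only terms with $|o|\geq k$ are present.

Choose $\psi_0$ with $J\psi_0\in U$. Then $J(\psi_0+\psi)\in U$ for all sufficiently small $\psi$ supported in $K$. Thus $\nabla^kT$ is semibounded at $a$ with $G=\{1\}$, and \ref{cor:main} applies.
\end{proof}

\section{Elliptic systems and Sobolev norms}

We prove Theorem C in \ref{lemma:pseudo}--\ref{thm:elliptic}, answer Liu's question in \ref{cor:liu}, and prove Theorem D in \ref{thm:norms}. Here $\dim Y<\infty$. We use that convergence of distributions is then uniform on bounded sets of test functions.

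We also use the following standard facts on operators with symbols in the classes $S^l=S^l_{1,0}$ (see \cite[Chapter VI]{Ste} and \cite[\S\,18.1]{Hor}). They are closed under composition and transposition, and those of order $0$ are bounded on $L^p$ for $1<p<\infty$. If $l\geq0$, the inverse Fourier transform of a symbol in $S^l$, taken in the frequency variable, is bounded by $C|x|^{-n-l}$ for $x\neq0$, where $C$ depends only on seminorms of the symbol. Finally, square elliptic systems have properly supported parametrices.

\begin{lemma}\label{lemma:pseudo}
Suppose $T\in\DD'(\R^n,\R)$ has compact support and $Q$ is an operator with symbol in $S^0$.

Then, $QT$ is bounded at $\LL$ almost all points at which $T$ is bounded.
\end{lemma}

\begin{proof}
By \ref{mini:facts}, it suffices to consider a compact set $A$ and $j\geq1$ such that $T$ has order at most $j$ and $N_j$ is bounded on $A\times(0,\infty)$. We use \ref{mini:weights} and \ref{lemma:partition} with radii $2^{-m}$, $\lambda=1/2$, and $\delta=\delta_0\leq1/4$. Constants will be independent of $\ell$.

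If $\omega_m(x)\neq0$, then $N_j(x,r_m)\leq C$. This is clear for $m=0$, and for $m\geq1$ it follows from \eqref{eq:scale} as $\dist(x,A)\leq2r_m/\delta$. Thus the functions
\[
g_\ell(x)=\sum_m\omega_m(x)T(\zeta_{x,m})
\]
are uniformly bounded and vanish outside $B=\{x:\dist(x,\spt T)\leq1\}$. For smooth $f$, \ref{lemma:partition}\,(2) gives
\begin{align*}
\Big|T(f)-\int fg_\ell\Big|&=\Big|\sum_m\int_B\omega_m(x)\,T\big(\zeta_{x,m}(f-f(x))\big)\ud x\Big|\\
&\leq C\int_B\max_{1\leq l\leq j}h(x)^l\sup_{\B(x,2h(x))}\|\Der^lf\|\ud x.
\end{align*}
As $\ell\to\infty$, the function $h$ decreases to $d=\min\{1,\delta\dist(\cdot,A)\}$, and a subsequence of $g_\ell$ converges weakly in $L^2$ to some $g$ vanishing outside $B$. Therefore
\begin{equation}\label{eq:decomposition}
\Big|T(f)-\int fg\Big|\leq C\int_{B\setminus A}\max_{1\leq l\leq j}d(x)^l\sup_{\B(x,2d(x))}\|\Der^lf\|\ud x.
\end{equation}

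Let $a\in A$, $0<r\leq1$, $\phi\in\DD(\R^n,\R)$, and $f=Q^{\mathrm t}\phi_{a,r}$. If $|\xi|=l$ and $q\in S^l$ is the symbol of $\Der^\xi Q^{\mathrm t}$, then
\[
\Der^\xi f(z)=(2\pi)^{-n}\int e^{\mathbf i(z-a)\cdot v}q(z,v)\hat\phi(rv)\ud v.
\]
The symbols $q(z,v)\hat\phi(rv)$ form a bounded subset of $S^l$ for $0<r\leq1$. Hence $\|\Der^lf(z)\|\leq C_\phi|z-a|^{-n-l}$ for $l\leq j$. Since $2d(x)\leq|x-a|/2$, \eqref{eq:decomposition} yields
\[
|(QT)^{a,r}(\phi)|\leq\Big|\int\phi_{a,r}\,Qg\Big|+C_\phi\int_{B\setminus A}\frac{\dist(x,A)}{|x-a|^{n+1}}\ud x.
\]
As $Qg\in L^2$, the first term is bounded in $r$, for every $\phi$, whenever the maximal function of $Qg$ is finite at $a$. By Fubini's theorem, the last integral has integral at most $C\LL(B)$ over $a\in A$, so it is finite almost everywhere in $A$.
\end{proof}

\begin{remark}
The use of the Marcinkiewicz integral follows \cite{CZ}. Estimate \eqref{eq:decomposition} is a variant of the Calderón-Zygmund decomposition of a distribution, see \cite[Chapter III, \S\,2]{Ste}.
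\end{remark}

\begin{theorem}\label{thm:elliptic}
Suppose $\dim Y<\infty$ and $L$ is an elliptic operator of order $k$ with smooth coefficients.

Then, $T$ is pointwise differentiable of order $k$ at $\LL$ almost all points at which $LT$ is semibounded.
\end{theorem}

\begin{proof}
We may assume that $\spt T$ is compact. By \ref{thm:bounded}, $LT$ is bounded at almost all points in question. The system $L^{\mathrm t}L$ is square and elliptic. If $Q_0$ is a properly supported parametrix of it, then $Q_0L^{\mathrm t}LT-T$ is smooth. For $|\xi|=k$, the operator $\Der^\xi Q_0L^{\mathrm t}$ has order $0$. We multiply it on both sides by cut-off functions equal to $1$ on a large ball and apply \ref{lemma:pseudo} to its entries. This shows that $\nabla^kT$ is bounded at almost all points at which $LT$ is. The conclusion follows from \ref{cor:main}.
\end{proof}

\begin{corollary}\label{cor:liu}
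Suppose $Y=\R$, $i\geq0$ and $l\geq1$ are integers, $1<p<\infty$, and $A$ is the set of points at which $\Lap^lT$ is $\nu_{i,p}$ pointwise differentiable of order $k$.

Then, for $|\xi|\leq2l$, the distribution $\Der^\xi T$ is $\nu_{i,p}$ pointwise differentiable of order $k+2l-|\xi|$ at $\LL$ almost all $a\in A$.
\end{corollary}

\begin{proof}
Applying \ref{thm:elliptic} to $L=\nabla^k\Lap^l$, we obtain, for almost all $a\in A$, a polynomial $P$ of degree at most $k+2l$ such that $R_r=r^{-k-2l}(T-P)^{a,r}\to0$ as $r\to0+$. The polynomial associated with $\Lap^lT$ at $a$ is unique, so it equals $\Lap^lP$. Hence $\Lap^lR_r(\psi)\to0$ uniformly for $\psi\in\DD_{\B(0,2)}(\R^n,\R)$ with $\nu_{i,p}(\psi)\leq1$.

Take $\Theta$ and $\Psi$ from \ref{mini:fundamental} with $j=2l$ and support in $\B(0,1)$. For $\phi\in\DD_{\B(0,1)}(\R^n,\R)$ with $\nu_{i,p}(\phi)\leq1$, we write
\[
R_r(\Der^\xi\phi)=(\Lap^lR_r)(\Der^\xi\Theta*\phi)+R_r(\Der^\xi\Psi*\phi).
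\]
The Fourier transform of $\Der^\xi\Theta$ belongs to $S^0$, so $\nu_{i,p}(\Der^\xi\Theta*\phi)\leq C$. The functions $\Der^\xi\Psi*\phi$ form a bounded set of test functions. Thus both terms tend to zero uniformly in $\phi$.
\end{proof}

\begin{theorem}\label{thm:norms}
Suppose $\dim Y<\infty$, $i\geq0$ is an integer, $1\leq p\leq\infty$, and $(i,k,p)\neq(0,0,1)$.

Then, $T$ is $\nu_{i,p}$ pointwise differentiable of order $k$ at $\LL$ almost all points at which it is so of order $(k-1,1)$.
\end{theorem}

\begin{proof}
Let $i=k=0$ and $p>1$. Near each point in question, $T$ is then represented by a function in $L^{p/(p-1)}$, or by a measure if $p=\infty$. In this case the assertion is Lebesgue's differentiation theorem.

Let $i+k\geq1$ and write $\nu=\nu_{i,p}$. For positive integers $M$, let $E_M$ be the closed set of all $b$ such that
\[
|T^{b,s}(\psi)|\leq Ms^k\nu(\psi)
\]
for $0<s\leq1/M$ and all $\psi\in\DD_{\B(0,1)}(\R^n,Y)$ whose moments of degree less than $k$ vanish. These sets cover the points in question. By (M1), it suffices to treat a density point $a$ of some $E_M$ at which $R_r=r^{-k}(T-P)^{a,r}\to0$ for a polynomial $P$ of degree at most $k$.

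Fix $\Phi\in\DD_{\B(0,1)}(\R^n,\R)$ with integral $1$ and vanishing moments of degrees $1,\ldots,i+k$. For $0<\epsilon\leq1$, put $H\psi=\psi-\Phi_{0,\epsilon}*\psi$. The moments of $H\psi$ of degree at most $k$ vanish, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\nu_{l,p}(H\psi)\leq C\epsilon^{i-l}\nu(\psi)\quad\text{for $0\leq l\leq i$}.
\end{equation}
Here and below, $C$ is independent of $\epsilon$ and $r$. Let $\phi\in\DD_{\B(0,1)}(\R^n,Y)$ with $\nu(\phi)\leq1$. For fixed $\epsilon$, the functions $\phi-H^2\phi=\Phi_{0,\epsilon}*(\phi+H\phi)$ form a bounded set of test functions. Hence $R_r(\phi-H^2\phi)\to0$ uniformly in $\phi$.

To estimate $R_r(H^2\phi)$, take a smooth partition of unity $\zeta_z$, $z\in\epsilon\Z^n$, with $\spt\zeta_z\subset\B(z,n\epsilon)$ and $\|\Der^l\zeta_z\|\leq C\epsilon^{-l}$ for $l\leq i$. Then
\[
H^2\phi=\sum_z\psi_z,\qquad\psi_z=H(\zeta_zH\phi).
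\]
Only $z\in\B(0,n+2)$ contribute, and there are at most $C\epsilon^{-n}$ of these. By the Leibniz formula and \eqref{eq:taylor}, the $\ell^p$ norm of the family $\nu(\psi_z)$ is at most $C$. So Hölder's inequality gives $\sum_z\nu(\psi_z)\leq C\epsilon^{-n+n/p}$.

As $a$ is a density point, for small $r$ each of these $z$ admits $b\in E_M$ with $|a+rz-b|\leq\epsilon r$. Then $(\psi_z)_{a,r}$ is supported in $\B(b,tr)$, where $t=(n+2)\epsilon$, and it annihilates $P$. Rescaling the inequality that defines $E_M$, we obtain
\[
|R_r(\psi_z)|\leq Mt^{k+i+n-n/p}\nu(\psi_z).
\]
Summation yields $\limsup_{r\to0+}\sup_\phi|R_r(\phi)|\leq CM\epsilon^{k+i}$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{remark}
For $(i,k,p)=(0,0,1)$, the characteristic function of a closed nowhere dense set of positive measure is a counterexample.
\end{remark}

\section{Examples}

We prove Theorem E in \ref{thm:sharp} and examine the remaining hypotheses in \ref{ex:elliptic}--\ref{ex:jet}.

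\begin{theorem}\label{thm:sharp}
Suppose $\Sigma$ and $s_l$ are as in Theorem E.

Then, there exists a distribution $T$ with the properties stated there. If $n=1$, it may be chosen as the derivative of a continuous function.
\end{theorem}

\begin{proof}
It suffices to treat $n=1$, since one may integrate test functions over the other variables. Write $\Sigma$ as an increasing union of sets $\Sigma_m$, $m\geq1$, and choose $\sigma_m\geq m$ such that $\spt\phi\subset[-\sigma_m,\sigma_m]$ and $\|\phi\|_{m+1}\leq\sigma_m$ for $\phi\in\Sigma_m$.

We inductively construct $f_m=c_m\beta_m^{(m+1)}$. Here $\beta_m\geq0$ is smooth, has period $1$ and integral $1$ over a period, and is supported within distance $2^{-m-1}$ of $\Z$. Suppose $\dist(a,\Z)\geq2^{-m}$ and $\phi\in\Sigma_m$. The integral $\int\phi_{a,r}f_m$ vanishes if $\sigma_mr<2^{-m-1}$, and its modulus is always at most $c_m\sigma_mr^{-m-2}(2\sigma_mr+1)$. We can therefore fix $c_m>0$, independently of $\beta_m$, so that
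\begin{equation}\label{eq:small}
\Big|\int\phi_{a,r}f_m\Big|\leq2^{-m}\quad\text{for $r>0$, $\phi\in\Sigma_m$, and $\dist(a,\Z)\geq2^{-m}$}.
\end{equation}
Next, choose $\psi_m$ supported in $[-1/2,1/2]$ with $\|\psi_m\|_m\leq1$ and $(-1)^{m+1}\psi_m^{(m+1)}(0)$ very large. Concentrating $\beta_m$ sufficiently near $\Z$, we achieve
\begin{equation}\label{eq:large}
\int\psi_mf_m\geq m+1+\sum_{l<m}\sup|f_l|.
\end{equation}

Put $p_0=1$ and $F_m(x)=p_mc_m\beta_m^{(m)}(x/p_m)$, so that $F_m'(x)=f_m(x/p_m)$. We choose $0<p_m\leq p_{m-1}/2$ such that $\sup|F_m|\leq2^{-m}p_{m-1}$ and no $s_l$ satisfies
\begin{equation}\label{eq:gap}
2^{-m-1}p_m/m\leq s_l\leq2^m\sup|F_m|.
\end{equation}
This is possible because both bounds in \eqref{eq:gap} are fixed multiples of $p_m$, while the sequence $s_l$ has gaps of arbitrarily large ratio arbitrarily near $0$. Let $T$ be the derivative of the continuous function $\sum_mF_m$.

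Given $a\in\R$, pick $b\in p_m\Z$ with $|a-b|\leq p_m/2$. For $j\leq m$, \eqref{eq:large} yields
\[
N_j(a,p_m)\geq T^{b,p_m}(\psi_m)\geq m+1-\sum_{l>m}\sup|F_l|/p_m\geq m.
\]
By the Banach-Steinhaus theorem, $T$ is not bounded at $a$.

By the Borel-Cantelli lemma, almost every $a$ satisfies $\dist(a/p_m,\Z)\geq2^{-m}$ for all large $m$. Fix such $a$ and consider
\[
T^{a,r}(\phi)=\sum_m\int\phi_{a,r}F_m'.
\]
Each term converges as $r\to0+$. If $\phi\in\Sigma$ and $m$ is large, the $m$-th term has modulus at most $2^{-m}$ for all $r$, by \eqref{eq:small}. If $\phi$ is arbitrary, $m$ is large, and $r=s_l$, then the $m$-th term vanishes when the first inequality in \eqref{eq:gap} fails. When the second fails, integration by parts bounds it by $2^{-m}\int|\phi'|$. Dominated convergence gives both limits.
\end{proof}

\begin{example}\label{ex:elliptic}
Suppose $k\geq1$ and the principal part of $L$ has constant coefficients but is not elliptic. Then its symbol at some unit vector $v$ annihilates some $y\neq0$. By \ref{thm:sharp}, there is a function $f$ of class $C^{k-1}$ on $\R$ whose $k$-th distributional derivative is bounded at no point. For $T=f(v\cdot x)y$, the function $LT$ is continuous, but $\nabla^kT$ is bounded at no point. Thus, among such operators, Theorem C holds precisely for the elliptic ones.
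\end{example}

\begin{example}\label{ex:separable}
Let $n=1$, $G=\{1\}$, and let $Y$ be the nonseparable space $\ell^1(\R)$ with unit vectors $e_t$. Define
\[
T(\phi)=\sum_{t\in\R}\int\phi(x)_t\,|x-t|^{-1/2}\ud x.
\]
Since $\sum_t\sup_x|\psi(x)_t|\leq\int|\psi'|$, this is a distribution, and $|T^{a,r}(\psi)|\leq4r^{-1/2}\int|\psi'|$ if $\spt\psi\subset\B(0,1)$. If $\theta\in\DD(\R,\R)$ is nonnegative and nonzero, then $T^{a,r}(\theta e_a)$ is a fixed positive multiple of $r^{-1/2}$. Hence $T$ is semibounded at every point and bounded at none.
\end{example}

\begin{example}\label{ex:jet}
Let $T$ correspond to the characteristic function of
\[
U=\bigcup_{m=1}^\infty\{x\in\R:\dist(x,4^{-m}\Z)<8^{-m}/4\}.
\]
The complement of $U$ has positive measure, and $T$ has point value $0$ at each of its density points $a$. There, $r^{-1}T^{a,r}(\phi)\geq0$ for all $\phi\geq0$. However, if in addition $\phi\geq1$ on $[-1,1]$ and $r=4^{-m}$, then $r^{-1}T^{a,r}(\phi)\geq2^m$. So $T$ is not pointwise differentiable of order $1$ at $a$. For $k\geq1$, a lower bound on $T$ minus its jet of order $k-1$ is therefore insufficient.
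\end{example}

\end{document}
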